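\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\pitchfork}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\tm}{\tilde m}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[A Finiteness Criterion for BMS Measures]{A Necessary and Sufficient Condition for Finite Bowen--Margulis--Sullivan Measure, With and Without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

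\begin{abstract}
We prove that the Bowen--Margulis--Sullivan (BMS) measure of a continuous Gromov--Patterson--Sullivan (GPS) system is finite if and only if the group is positive recurrent. This gives the converse to a theorem of Wen. We prove both directions for a class of actions larger than convergence actions. It includes every Zariski dense discrete subgroup of a semisimple Lie group that has one limit flag transverse to all the others. The criterion follows from a two-sided estimate which also gives the rate at which an infinite mass accumulates. For the same class, we show that strong positive recurrence can be tested on any admissible compact set with non-empty interior, and we find the sharp exponential growth condition under which it implies finiteness.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about geodesic flows on non-compact spaces rests on the hypothesis that the Bowen--Margulis--Sullivan (BMS) measure has finite mass. It underlies the mixing and equidistribution theorems of Roblin \cite{Rob} for CAT($-1$) spaces, and those of Blayac--Canary--Zhu--Zimmer \cite{BCZZ1,BCZZ2} for Gromov--Patterson--Sullivan (GPS) systems. One would therefore like to decide from the group whether it holds.

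In negative curvature this problem is solved. Geometrically finite groups were treated by Sullivan \cite{Sul} and Dal'bo--Otal--Peign\'e \cite{DOP}. For arbitrary discrete groups in pinched negative curvature, Pit--Schapira \cite{PS} proved that finiteness is equivalent to \emph{positive recurrence}, and Coulon--Dougall--Schapira--Tapie \cite[Theorem 4.16]{CDST} gave a version for Gromov hyperbolic spaces. Roblin \cite{Rob} related finiteness to purely exponential growth of orbits. A convenient sufficient condition, \emph{strong positive recurrence} (SPR), was studied by Schapira--Tapie \cite{ST} and, under another name, by Yang \cite{Yang}.

In higher rank, finiteness for relatively Anosov groups is proved in \cite{KO,BCZZ2}. The closest work to ours is that of Wen \cite{Wen}, which has since been applied by Kim--Oh--Zimmer \cite{KOZ}. For a convergence group with a continuous GPS system, Wen proved that positive recurrence implies finiteness. Wen also proved that SPR implies divergence, and that it implies finiteness when the cocycle defining the flow is subexponential in the cocycle defining the measure.

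This leaves three questions. Is positive recurrence necessary? Is the convergence property, which for subgroups of Lie groups comes from transversality, needed? Is the subexponential hypothesis needed? We show that positive recurrence is necessary, that transversality is needed only at one limit point, and that the subexponential hypothesis can be relaxed to an exponential one, whose exponent we determine. The general setting is described in Section \ref{sec:back} and includes all the systems considered in \cite{Wen}. Here we state the results for Lie groups.

Let $\mathsf G$ be a connected semisimple real algebraic group with Cartan projection $\kappa$. Let $\theta$ be a non-empty symmetric set of simple roots, and let $\Gamma<\mathsf G$ be a discrete subgroup with limit set $\Lambda_\theta(\Gamma)\subset\mathcal F_\theta=\mathsf G/\mathsf P_\theta$. Call a limit point \emph{antipodal} if it is transverse to every other limit point. We assume:
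\begin{itemize}
\item[$(*)$] $\Gamma$ is non-elementary and $\mathsf P_\theta$-transverse, or $\Gamma$ is Zariski dense and has at least one antipodal limit point.
\end{itemize}
In the second case no regularity of the Cartan projections is required.

Fix $\phi\in\mathfrak a_\theta^*$ with finite critical exponent $\delta$, and put $\|\gamma\|=\max\{1,\phi(\kappa(\gamma))\}$. The functional $\phi$ defines an action of $\Gamma$ on $\tO=\Lambda_\theta(\Gamma)^{(2)}\times\R$, which commutes with the translation flow $\psi^t$. A pair of Patterson--Sullivan measures of dimension $\delta$ on $\Lambda_\theta(\Gamma)$ induces a BMS measure $m$ on the quotient of the open set where $\Gamma$ acts discontinuously. This set has full measure when the Poincar\'e series diverges at $\delta$. We write $\pi$ for the quotient map.

For a compact set $K\subset\tO$, let $\Gamma_K$ be the set of $\gamma$ such that some flow segment runs from $K$ to $\gamma K$ and meets $\Gamma K$ only in these two sets. We require $K$ to be \emph{admissible} (Definition \ref{def:adm}). For a transverse group every compact set is admissible. In general, every sufficiently small compact neighborhood of a point with antipodal endpoints is admissible.

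\begin{cor*}[Theorem \ref{thm:crit}]
Let $K$ be any admissible set with non-empty interior. The following are equivalent.
\begin{enumerate}
\item A BMS measure exists and is finite.
\item $\Gamma$ is positive recurrent with respect to $K$, that is,
\[\sum_{\gamma\in\Gamma}e^{-\delta\|\gamma\|}=+\infty\quad\text{and}\quad\sum_{\gamma\in\Gamma_K}\|\gamma\|e^{-\delta\|\gamma\|}<+\infty .\]
\item $\#\{\gamma\in\Gamma:\|\gamma\|\le T\}\asymp e^{\delta T}$ for $T\ge1$.
\end{enumerate}
\end{cor*}

This is deduced from an estimate that holds whether or not the mass is finite.

\begin{cor*}[Theorem \ref{thm:renewal}]
If the Poincar\'e series diverges at $\delta$, then for $K$ as above and $T\ge1$,
\[m\big(\pi\psi^{[0,T]}K\big)\asymp\sum_{\gamma\in\Gamma_K}\min\{\|\gamma\|,T\}\,e^{-\delta\|\gamma\|}\asymp T\Big/\sum_{\|\gamma\|\le T}e^{-\delta\|\gamma\|}.\]
\end{cor*}

The group is SPR if $\Gamma_K$ has critical exponent less than $\delta$ for some such $K$.

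\begin{cor*}[Theorem \ref{thm:spr}]
If $\Gamma$ is SPR, then $\Gamma_K$ has critical exponent less than $\delta$ for every admissible $K$ with non-empty interior, and the three conditions above hold.
\end{cor*}

As in \cite{Wen}, the general theorems allow the flow to be defined by a second cocycle, with magnitude $\|\cdot\|'$. Then SPR implies finiteness as soon as $\|\gamma\|'\le Ce^{\eps\|\gamma\|}$ for some $\eps<\delta-\delta_\infty$, where $\delta_\infty$ is the entropy at infinity. This fails for $\eps=\delta-\delta_\infty$ (Example \ref{ex:tree}).

As an application, a group dividing an irreducible non-symmetric convex domain in $\mathbb P(\R^d)$ is SPR, and has finite BMS measure, for every $\phi\in\operatorname{span}(\omega_1,\omega_{d-1})$ with finite critical exponent (Theorem \ref{thm:convex}). When the domain is not strictly convex, such a group is not transverse. For the Hilbert functional $\omega_1+\omega_{d-1}$, finiteness is due to Blayac \cite{Bla}.

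The antipodal point cannot simply be omitted from $(*)$. Example \ref{ex:product} is a Zariski dense group satisfying (2) and (3) whose action on $\tO$ has a measurable fundamental domain of infinite measure. We do not know whether the criterion holds for groups which have no antipodal limit point but act properly on $\tO$.

The second corollary is modeled on Erickson's inequality for renewal functions \cite{Eri} and on the relation between wandering rates and return sequences \cite{Aar}. Infinite ergodic theory was applied to partial Poincar\'e sums of Kleinian groups in \cite{KS}. Our barrier-free sets and their growth gap adapt ideas of Yang \cite{Yang}. In negative curvature, the fact that SPR can be tested on small sets goes back to Gou\"ezel--Schapira--Tapie \cite{GST}.

Section \ref{sec:back} introduces the boundary actions, cocycles and flow spaces that we use. Section \ref{sec:crit} proves the two-sided estimate and the criterion, and Section \ref{sec:spr} treats strong positive recurrence. Section \ref{sec:ex} deduces the statements above and contains the examples.

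\section{Background}\label{sec:back}

We write $f\ll g$ if $f\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. Here, and in $O(1)$, the constants do not depend on the group elements, points or times being varied. The value of $C$ may change from line to line. In arguments with sequences we pass to subsequences without comment, so that every sequence in a compact space converges.

\subsection{Partial Convergence Groups}
Let $\Gamma$ be a countable group. Let $\Gb=\Gamma\sqcup M$ be a compact metric space in which $\Gamma$ is discrete, open and dense, and on which left multiplication extends to an action by homeomorphisms. Let $M^{(2)}\subset M\times M$ be open, symmetric, $\Gamma$-invariant and disjoint from the diagonal.

If $(x,y)\in M^{(2)}$ we call $x$ and $y$ \emph{transverse} and write $x\tr y$. By convention we also write $x\tr y$ whenever $x\in\Gamma$ and $y\in M$. For $x,\xi\in M$ we write $x\preceq\xi$ if every point of $M$ transverse to $x$ is transverse to $\xi$. A point of $M$ is \emph{antipodal} if it is transverse to all other points of $M$.

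\begin{defn}
We call $\Gamma$ a \emph{partial convergence group} if the following hold.
\begin{enumerate}
\item[(C1)] Suppose that $\gamma_n\to\xi\in M$, $\gamma_n^{-1}\to\eta$, $x_n\to x$ in $\Gb$, and $x\tr\eta$. Then every accumulation point $x'$ of $\gamma_nx_n$ lies in $M$ and satisfies $x'\preceq\xi$.
\item[(C2)] For all $x,y\in M$ there is $\gamma\in\Gamma$ with $\gamma x\tr y$.
\item[(C3)] There are at least three antipodal points.
\end{enumerate}
\end{defn}

Condition (C1) is in the spirit of the contraction properties in \cite{Kar,PaS}. No point is transverse to itself, so $x'\preceq\xi$ implies that $x'$ is not transverse to $\xi$. Hence
\begin{equation}\label{eq:anti}
\text{in (C1), if $\xi$ or $x'$ is antipodal, then $x'=\xi$.}
\end{equation}

\begin{example}
Let $\Gamma$ be a non-elementary convergence group with limit set $M$. Give $\Gamma\sqcup M$ the compactifying topology of \cite[Proposition 2.3]{BCZZ1}, and declare distinct points transverse. Then (C1) is the convergence property on $\Gamma\sqcup M$, (C2) holds because there is no global fixed point, and every point is antipodal.
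\end{example}

From now on $\Gamma$ is a partial convergence group.

\begin{lemma}\label{lem:anti}
Let $a$ be antipodal.
\begin{enumerate}
\item For every neighborhood $U$ of $a$ in $\Gb$ there is a neighborhood $U'$ of $a$ such that, for each $f\in\Gamma$, all but finitely many $\gamma\in U'\cap\Gamma$ satisfy $\gamma f\in U$.
\item The set $\Lambda:=\overline{\Gamma a}$ is contained in every non-empty closed invariant subset of $M$. In particular it does not depend on $a$.
\item For every $\eta\in\Lambda$ there is a sequence with $\gamma_n\to a$ and $\gamma_n^{-1}\to\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $U$ open. The points of $M$ that fail to be transverse to some point of $M\setminus U$ form a closed set which misses $a$. Let $U'$ be a closed neighborhood of $a$ disjoint from this set. If distinct elements $\gamma_n\in U'$ had $\gamma_nf\notin U$, then by (C1) the point $\lim\gamma_n\in U'$ would not be transverse to $\lim\gamma_nf\in M\setminus U$, a contradiction.

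(2) Take $h_n\to a$ with $h_n^{-1}\to\eta$. Given $x\in M$, choose $\gamma$ with $\gamma x\tr\eta$. Then $h_n\gamma x\to a$ by \eqref{eq:anti}.

(3) The set of $\eta\in M$ for which such a sequence exists is non-empty and closed. It is invariant, because $\gamma_n\to a$ implies $\gamma_nf\to a$. Now apply (2).
\end{proof}

Given distinct antipodal points $a,b$, let $U_r$ and $V_r$ be the closed balls of radius $r$ in $\Gb$ around $a$ and $b$. Put
\[S_r:=\{\gamma\in\Gamma:\gamma\in U_r,\ \gamma^{-1}\in V_r\}.\]
This set is non-empty by Lemma \ref{lem:anti}(3). Fix $r_0>0$ with $(U_{r_0}\cap M)\times(V_{r_0}\cap M)\subset M^{(2)}$. Part (3) of the next lemma is an analogue of the lemmas of Abels--Margulis--Soifer \cite{AMS} and Yang \cite{Yang}.

\begin{lemma}\label{lem:S}
Let $0<r\le r_0$.
\begin{enumerate}
\item If $r'$ is small enough, every $\gamma\in S_{r'}$ satisfies $\gamma U_{r_0}\subset U_r$ and $\gamma^{-1}V_{r_0}\subset V_r$.
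\item If $r'$ is small enough, all but finitely many $\gamma\in\Gamma$ have the following property: if $x,y\in M$ and both $(x,y)$ and $\gamma^{-1}(x,y)$ lie in $U_{r'}\times V_{r'}$, then $\gamma\in S_r$ or $\gamma^{-1}\in S_r$.
\item There is a finite set $F\subset\Gamma$ such that $F\gamma F\cap S_r\ne\emptyset$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma_n\to a$ and $\gamma_n^{-1}\to b$, then by \eqref{eq:anti} we have $\gamma_n\to a$ uniformly on $U_{r_0}$ and $\gamma_n^{-1}\to b$ uniformly on $V_{r_0}$.

(2) Otherwise there are distinct $\gamma_n\notin S_r\cup S_r^{-1}$ and pairs $(x_n,y_n)\to(a,b)$ with $\gamma_n^{-1}(x_n,y_n)\to(a,b)$. Let $\gamma_n\to\xi$ and $\gamma_n^{-1}\to\eta$. By \eqref{eq:anti}, $\eta\ne a$ implies $\xi=a$, and $\eta\ne b$ implies $\xi=b$. So $\{\xi,\eta\}=\{a,b\}$, a contradiction.

(3) Otherwise there are finite sets $F_n$ increasing to $\Gamma$ and elements $\gamma_n$ with $F_n\gamma_nF_n\cap S_r=\emptyset$. As $S_r\neq\emptyset$, the limits $\xi=\lim\gamma_n$ and $\eta=\lim\gamma_n^{-1}$ lie in $M$. Let $Y\subset M$ be the compact set of points which are not transverse to both $\xi$ and $\eta$. By (C3), some antipodal point $c$ lies outside $Y$.

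By Lemma \ref{lem:anti}(3) there are $f_k\to a$ with $f_k^{-1}\to c$, and these converge to $a$ uniformly on $Y$. So some $f\in\Gamma$ satisfies $fY\subset\inte U_r$. Likewise some $f'$ satisfies $f'Y\subset\inte V_r$. By (C1), the sequences $\gamma_nf'^{-1}$ and $\gamma_n^{-1}f^{-1}$ accumulate only in $Y$. Hence $f\gamma_nf'^{-1}\in S_r$ for large $n$, a contradiction.
\end{proof}

\subsection{Cocycles and GPS Systems}
A \emph{cocycle} is a continuous function $\sigma:\Gamma\times M\to\R$ with $\sigma(gh,x)=\sigma(g,hx)+\sigma(h,x)$.

\begin{defn}
A cocycle $\sigma$ is \emph{expanding} if there is a function $\|\cdot\|_\sigma:\Gamma\to[1,\infty)$, with finite sublevel sets and $\|e\|_\sigma=1$, such that $\sigma(\gamma_n,x_n)-\|\gamma_n\|_\sigma$ is bounded whenever $\gamma_n^{-1}\to\eta\in M$, $x_n\to x$ in $M$, and $x\tr\eta$. We call $\|\cdot\|_\sigma$ the \emph{magnitude}.
\end{defn}

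\begin{lemma}\label{lem:mag}
Let $\sigma$ be expanding.
\begin{enumerate}
\item $\sigma(\gamma,x)=\|\gamma\|_\sigma+O(1)$ for $\gamma\in S_{r_0}$ and $x\in U_{r_0}\cap M$.
\item For fixed $f,f'\in\Gamma$ we have $\|f\gamma f'\|_\sigma=\|\gamma\|_\sigma+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check boundedness along sequences of distinct elements $\gamma_n$. Then (1) is immediate. For (2), use (C3) to choose an antipodal point $x$ with $x\ne\lim(f\gamma_nf')^{-1}$ and $f'x\ne\lim\gamma_n^{-1}$. The cocycle identity gives $\sigma(f\gamma_nf',x)=\sigma(\gamma_n,f'x)+O(1)$, and the definition applies to both sides.
\end{proof}

We fix two expanding cocycles $\sigma,\sigma'$, and write $\|\cdot\|$ and $\|\cdot\|'$ for their magnitudes. For $A\subset\Gamma$ put
\[Q_A(s):=\sum_{\gamma\in A}e^{-s\|\gamma\|},\qquad \delta(A):=\inf\{s>0:Q_A(s)<\infty\},\qquad\delta:=\delta(\Gamma).\]
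We call $\Gamma$ \emph{divergent} if $Q_\Gamma(\delta)=\infty$. A \emph{Patterson--Sullivan measure} for $\sigma$ is a probability measure $\mu$ on $M$ such that
\begin{equation}\label{eq:PS}
\mu(\gamma B)=\int_Be^{-\delta\sigma(\gamma,x)}\,d\mu(x)
\end{equation}
for all $\gamma\in\Gamma$ and all Borel sets $B$. Its support contains $\Lambda$ by Lemma \ref{lem:anti}(2). \emph{We assume throughout that $0<\delta<\infty$ and that such a measure exists.}

Whenever the BMS measure is mentioned, we assume in addition that $\sigma$ is part of a \emph{GPS system} $(\sigma,\bar\sigma,G)$. This means that $\bar\sigma$ is a cocycle, that $G$ is a locally bounded Borel function on $\Lambda^{(2)}:=\Lambda^2\cap M^{(2)}$, and that
\[\sigma(\gamma,x)+\bar\sigma(\gamma,y)=G(\gamma x,\gamma y)-G(x,y).\]
We then also assume given probability measures $\mu,\bar\mu$ supported on $\Lambda$ which satisfy \eqref{eq:PS} for $\sigma$ and $\bar\sigma$ respectively.

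For a convergence group with a continuous GPS system of finite critical exponent, all of these assumptions hold by \cite[Sections 3, 4 and 6]{BCZZ1}, after a bounded change of the magnitudes.

\subsection{The Flow Space and the BMS Measure}
Let $\tO:=\Lambda^{(2)}\times\R$, with the commuting actions
\[\psi^s(x,y,t)=(x,y,t+s),\qquad\gamma(x,y,t)=(\gamma x,\gamma y,t+\sigma'(\gamma,x)).\]
For $v=(x,y,t)$ we write $v^+=x$ and $v^-=y$. The measure $\nu:=e^{\delta G}\mu\otimes\bar\mu$ on $\Lambda^{(2)}$ is $\Gamma$-invariant. So $\tm:=\nu\otimes dt$ is invariant under both actions. It is locally finite and has full support.

Let $\tO^\circ$ be the set of points that have a neighborhood $O$ with $\gamma O\cap O=\emptyset$ for all but finitely many $\gamma$. This set is open and invariant under both actions. Let $\pi:\tO^\circ\to\Omega:=\Gamma\backslash\tO^\circ$ be the quotient map. A countable cover by such neighborhoods yields a Borel function $h\geq0$ on $\tO^\circ$ with $\sum_\gamma h\circ\gamma=1$. The \emph{BMS measure} is $m:=\pi_*(h\tm)$. It satisfies
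\[\int_{\tO^\circ}f\,d\tm=\int_\Omega\sum_{\gamma\in\Gamma} f\circ\gamma\,dm\]
for Borel functions $f\ge0$. Hence $m$ is independent of $h$, is flow invariant, and satisfies $m(\pi B)\le\tm(B)$.

\subsection{Admissible Sets}
Let $K\subset\tO$ be compact. A \emph{return} to $K$ is a triple $(v,t,\gamma)$ with $v\in K$, $t\ge0$ and $\gamma\in\Gamma$ such that
\[w:=\gamma^{-1}\psi^tv\in K.\]
The letter $w$ will always denote this point. Let $R_K$ be the set of elements $\gamma$ which occur in returns. Following \cite{PS,Wen}, let $\Gamma_K$ be the set of those which occur in a return with
\[\psi^{[0,t]}v\cap\Gamma K\subset K\cup\gamma K.\]

\begin{defn}\label{def:adm}
A compact set $K\subset\tO^\circ$ is \emph{admissible} if, for every sequence of returns $(v_n,t_n,\gamma_n)$ with $\gamma_n\to\xi\in M$, $\gamma_n^{-1}\to\eta$, $v_n\to v$ and $w_n\to w$, we have
\begin{equation}\label{eq:adm}
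v^-\tr\xi\quad\text{and}\quad w^+\tr\eta .
\end{equation}
\end{defn}

Every return satisfies $t=\sigma'(\gamma,w^+)+O(1)$. So \eqref{eq:adm} and the expanding property give, uniformly over all returns,
\begin{equation}\label{eq:return}
t=\|\gamma\|'+O(1),\qquad\sigma(\gamma,w^+)=\|\gamma\|+O(1).
\end{equation}
In particular only finitely many $\gamma$ occur in returns of bounded duration. It follows that each flow line meets $\Gamma K$ in a closed set of times.

For $\gamma\in R_K$, let $B_\gamma$ be the compact set of pairs $(v^+,v^-)$ coming from returns $(v,t,\gamma)$. Here $v^+=\gamma w^+$, and $G$ is bounded on the projection of $K$. So \eqref{eq:PS} and \eqref{eq:return} give
\begin{equation}\label{eq:B}
\nu(B_\gamma)\ll e^{-\delta\|\gamma\|}.
\end{equation}

\begin{lemma}\label{lem:adm}
If $\Gamma$ is a convergence group, then $\tO^\circ=\tO$ and every compact set is admissible. In general, every point $(a,b,t_0)$ with $a,b$ antipodal has an admissible neighborhood.
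\end{lemma}

\begin{proof}
The derivation of \eqref{eq:return} used only \eqref{eq:adm}, so the interior of a compact set satisfying \eqref{eq:adm} lies in $\tO^\circ$. Since \eqref{eq:adm} passes to compact subsets, it is the only condition to check.

Take a sequence as in Definition \ref{def:adm}. Then $v^+$ is not transverse to $\xi$, since otherwise
\[t_n=-\sigma'(\gamma_n^{-1},v_n^+)+O(1)=-\|\gamma_n^{-1}\|'+O(1)\to-\infty .\]
For a convergence group this means $v^+=\xi$. Hence $v^-\ne\xi$, so $w^-=\lim\gamma_n^{-1}v_n^-=\eta$ and $w^+\ne\eta$.

In general, let $r'\le r_0$ be given by Lemma \ref{lem:S}(2) for $r=r_0$, and let $K\subset U_{r'}\times V_{r'}\times\R$. Then $(\xi,\eta)$ or $(\eta,\xi)$ lies in $U_{r_0}\times V_{r_0}$. The second case would give $v^+\tr\xi$, and the first gives \eqref{eq:adm}.
\end{proof}

Thus for convergence groups $(\Omega,m)$ is the measured flow space of \cite{Wen}. Antipodal points are dense in $\Lambda$, so every non-empty open subset of $\tO$ contains a point $(a,b,t_0)$ with $a,b$ antipodal.

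\section{Necessary and Sufficient Condition for Finite BMS Measure}\label{sec:crit}

We use the definition of positive recurrence in \cite[Definition 3.1]{Wen}.

\begin{defn}
The group $\Gamma$ is \emph{positive recurrent} with respect to $K$ if it is divergent and $\sum_{\gamma\in\Gamma_K}\|\gamma\|'e^{-\delta\|\gamma\|}<\infty$.
\end{defn}

For $T\ge1$ and $A\subset\Gamma$, put
\[Z(T):=\sum_{\|\gamma\|'\le T}e^{-\delta\|\gamma\|},\quad L_A(T):=\sum_{\gamma\in A}\min\{\|\gamma\|',T\}e^{-\delta\|\gamma\|},\quad W_K(T):=m\big(\pi\psi^{[0,T]}K\big).\]

\begin{thm}\label{thm:renewal}
Let $K$ be admissible with non-empty interior. If $\Gamma$ is divergent, then $\tO^\circ$ has full $\tm$-measure, $W_K(T)$ increases to $m(\Omega)$, and
\[W_K(T)\asymp L_{\Gamma_K}(T)\asymp\frac{T}{Z(T)}\qquad(T\ge1).\]
If $\Gamma$ is not divergent, then $W_K(T)\asymp T$.
\end{thm}

\begin{thm}\label{thm:crit}
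Let $K$ be admissible with non-empty interior. The following are equivalent.
\begin{enumerate}
\item $m(\Omega)<\infty$.
\item $\Gamma$ is positive recurrent with respect to $K$.
\item $\limsup_{T\to\infty}Z(T)/T>0$.
\item There is $C>0$ such that $Z(T+C)-Z(T)\asymp1$ for $T\ge1$.
\end{enumerate}
When $\sigma'=\sigma$, they are also equivalent to $\#\{\gamma:\|\gamma\|\le T\}\asymp e^{\delta T}$.
\end{thm}

For convergence groups, the implication (2)$\Rightarrow$(1) is \cite[Theorem 3.3]{Wen}.

We will prove the cycle of inequalities $T/Z\ll W_K\ll L_{\Gamma_K}\ll T/Z$. The last one is the main step. We begin by placing $\Gamma_K$ inside a set whose definition involves neither the flow nor the cocycles. For distinct antipodal points $a,b$ and $r>0$, define the \emph{barrier-free set}
\[P_r:=\Gamma\setminus\{h^{-1}k: h\in V_r\cap\Gamma,\ k\in U_r\cap\Gamma\}.\]

\begin{lemma}\label{lem:transv}
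Let $K$ be admissible. Let $(v_n,t_n,\gamma_n)$ be returns to $K$ with $\gamma_n=h_n^{-1}k_n$, where $h_n\to b$ and $k_n\to a$. If $v_n\to v$, $w_n\to w$, $h_n^{-1}\to\xi_0$ and $k_n^{-1}\to\eta_0$, then $v^-\tr\xi_0$ and $w^+\tr\eta_0$.
\end{lemma}

\begin{proof}
Since $a\tr b$, condition (C1) shows that $\xi=\lim h_n^{-1}k_n$ lies in $M$ and that $\xi\preceq\xi_0$. Likewise $\eta=\lim k_n^{-1}h_n\preceq\eta_0$. Now apply \eqref{eq:adm}.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $K$ is admissible and $(a,b,t_0)\in\inte K$, then $\Gamma_K\subset P_r$ for some $r>0$.
\end{lemma}

\begin{proof}
Otherwise there are returns as in Lemma \ref{lem:transv} such that the flow segment from $h_nv_n$ to $k_nw_n$ meets $\Gamma K$ only inside $h_nK\cup k_nK$. This segment lies on the flow line with endpoints $x_n=k_nw_n^+$ and $y_n=h_nv_n^-$. By Lemma \ref{lem:transv} and \eqref{eq:anti}, $(x_n,y_n)\to(a,b)$. Up to bounded errors, the $\R$-coordinates of its two ends are
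\[-\sigma'(h_n^{-1},x_n)=-\|h_n^{-1}\|'+O(1)\quad\text{and}\quad\sigma'(k_n,w_n^+)=\|k_n\|'+O(1).\]
These tend to $-\infty$ and $+\infty$. So for large $n$ the segment contains the point $(x_n,y_n,t_0)$, which lies in $K$. Hence $K$ meets $h_nK$ or $k_nK$. This is impossible for large $n$, by \eqref{eq:return}.
\end{proof}

In the next three statements, $\mu$ is any Patterson--Sullivan measure for $\sigma$ on $M$, and the GPS system is not used. Fix $0<\rho\le r_0$. Choose $r\le\rho$ so small that it can serve as $r'$ in Lemma \ref{lem:S}(2) applied to $S_\rho$. Put
\[U:=U_r\cap M,\qquad\Sigma:=\{\gamma\in S_r:\gamma U_r\subset U_r,\ \gamma^{-1}V_r\subset V_r\}.\]
Then $\Sigma$ is a semigroup. By Lemma \ref{lem:mag}(1), the cocycle identity and \eqref{eq:PS}, all $\alpha,\beta\in\Sigma$ satisfy
\begin{equation}\label{eq:sigma}
\|\alpha\beta\|=\|\alpha\|+\|\beta\|+O(1),\quad\|\alpha\beta\|'=\|\alpha\|'+\|\beta\|'+O(1),\quad\mu(\alpha U)\asymp e^{-\delta\|\alpha\|}.
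\end{equation}

By Lemma \ref{lem:S}(1) and (3), there is a finite set $F$ such that each $\gamma\in\Gamma$ has a modification $\gamma^*\in F\gamma F\cap\Sigma$. The map $\gamma\mapsto\gamma^*$ is at most $|F|^2$-to-one, and it changes both magnitudes by a bounded amount. For $x\in M$ put
\[\Sigma(x):=\{\alpha\in\Sigma:x\in\alpha U\}.\]

\begin{lemma}\label{lem:order}
There is a finite set $E\subset\Gamma$ such that the following hold.
\begin{enumerate}
\item If $\alpha_1,\alpha_2\in\Sigma(x)$ and $\|\alpha_1\|'\le\|\alpha_2\|'$, then $\beta:=\alpha_1^{-1}\alpha_2$ lies in $S_\rho\cup E$, and
\[\|\beta\|=\|\alpha_2\|-\|\alpha_1\|+O(1),\qquad\|\beta\|'=\|\alpha_2\|'-\|\alpha_1\|'+O(1).\]
\item The number of $\alpha\in\Sigma(x)$ with $\|\alpha\|'\in[T,T+1]$ is bounded independently of $x$ and $T$.
\item $Z(T+1)-Z(T)\ll1$. In particular $Z(T)\ll T$, and $Z(T+C)\asymp Z(T)$ for fixed $C>0$. Moreover $\sum_{\alpha\in\Sigma,\,\|\alpha\|'\le T}e^{-\delta\|\alpha\|}\asymp Z(T)$ for large $T$.
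\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i=\alpha_i^{-1}x\in U$. Both pairs $\alpha_i^{-1}(x,b)$ lie in $U_r\times V_r$. So, with finitely many exceptions, $\beta\in S_\rho$ or $\beta^{-1}\in S_\rho$. The cocycle identity gives
\begin{equation}\label{eq:diff}
\sigma'(\beta,x_2)=\sigma'(\alpha_2,x_2)-\sigma'(\alpha_1,x_1)=\|\alpha_2\|'-\|\alpha_1\|'+O(1),
\end{equation}
which is bounded below. If $\beta^{-1}\in S_\rho$, the left side equals $-\sigma'(\beta^{-1},x_1)=-\|\beta^{-1}\|'+O(1)$, so $\beta$ lies in a fixed finite set. This proves that $\beta\in S_\rho\cup E$ for a suitable $E$. The left side of \eqref{eq:diff} is therefore $\|\beta\|'+O(1)$. The same computation applies to $\sigma$, and (1) follows.

Part (2) follows from (1), because $\|\cdot\|'$ has finite sublevel sets. Integrating (2) against $\mu$ and using \eqref{eq:sigma} bounds the sum of $e^{-\delta\|\alpha\|}$ over $\alpha\in\Sigma$ with $\|\alpha\|'\in[T,T+1]$. Part (3) follows by means of the map $\gamma\mapsto\gamma^*$.
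\end{proof}

The next proposition is a coarse form of the last-visit decomposition in renewal theory.

\begin{prop}\label{prop:upper}
For every $r_1>0$ we have $Z(T)L_{P_{r_1}}(T)\ll T$ for $T\ge1$. In particular $Q_{P_{r_1}}(\delta)<\infty$.
\end{prop}

\begin{proof}
Choose $\rho$ so small that $U_\rho$ and $V_\rho$ satisfy Lemma \ref{lem:anti}(1) for $U_{r_1}$ and $V_{r_1}$ respectively. Let $\Sigma$ and $F$ be as above. For a large constant $R$, and for $\gamma\in\Sigma$ and $p\in P_{r_1}$, consider the open interval, possibly empty,
\[I(\gamma,p):=\big(\|\gamma\|'+R,\ \|\gamma p^*\|'-R\big).\]

Let $x\in\gamma p^*U$, so that $\gamma$ and $\gamma p^*$ both lie in $\Sigma(x)$. We claim that no $\alpha\in\Sigma(x)$ has $\|\alpha\|'\in I(\gamma,p)$. If one did, then by Lemma \ref{lem:order}(1) the elements $\beta_1=\gamma^{-1}\alpha$ and $\beta_2=\alpha^{-1}\gamma p^*$ would lie in $S_\rho\cup E$ and satisfy $\|\beta_i\|'\ge R-O(1)$. Write $p^*=fpf'$ with $f,f'\in F$. For $R$ large we would have $\beta_1,\beta_2\in S_\rho$ and, by the choice of $\rho$,
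\[h:=\beta_1^{-1}f\in V_{r_1},\qquad k:=\beta_2f'^{-1}\in U_{r_1}.\]
Since $p=h^{-1}k$, this contradicts $p\in P_{r_1}$ and proves the claim.

We deduce that the sets $\gamma p^*U\times I(\gamma,p)\subset M\times\R$ have bounded multiplicity. Suppose that $(x,t)$ lies in one of them. Let $t^-<t<t^+$ be the two elements of $\{\|\alpha\|':\alpha\in\Sigma(x)\}$ adjacent to $t$. They depend only on $(x,t)$. By the claim,
\[\|\gamma\|'\in[t^--R,t^-]\quad\text{and}\quad\|\gamma p^*\|'\in[t^+,t^++R].\]
By Lemma \ref{lem:order}(2) there are boundedly many possibilities for $\gamma$ and $\gamma p^*$, and hence for $(\gamma,p)$.

By \eqref{eq:sigma}, the interval $I(\gamma,p)$ has length at least $\|p\|'-C$. If $\|\gamma\|'\le T$ and $\|p\|'\ge2C$, it therefore meets $[0,2T+R]$ in a set of length at least $\frac12\min\{\|p\|',T\}$. Integrating the multiplicity over $M\times[0,2T+R]$ against $\mu\otimes dt$ gives
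\[\sum_{\substack{\gamma\in\Sigma\\ \|\gamma\|'\le T}}\ \sum_{\substack{p\in P_{r_1}\\ \|p\|'\ge2C}}\min\{\|p\|',T\}\,e^{-\delta\|\gamma\|}e^{-\delta\|p\|}\ll T .\]
The finitely many remaining $p$ contribute $O(1)$ to $L_{P_{r_1}}(T)$. Lemma \ref{lem:order}(3) now gives the result for large $T$, and monotonicity gives it for all $T\ge1$.
\end{proof}

We also need a recurrence statement. Its proof is the second moment argument of Aaronson--Sullivan \cite{AS}, followed by the usual restriction of $\mu$ to an invariant set, as in \cite{Rob}.

\begin{lemma}\label{lem:rec}
If $\Gamma$ is divergent, then for $\mu$-almost every $x\in M$ there is a sequence with $\gamma_n^{-1}\to b$ and $\gamma_n^{-1}x\to a$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $\rho\le\eps$ so that $V_\rho$ satisfies Lemma \ref{lem:anti}(1) for $V_\eps$. Let $N_T(x)$ be the number of $\alpha\in\Sigma(x)$ with $\|\alpha\|'\le T$. For large $T$ we have $\int N_T\,d\mu\asymp Z(T)$, which tends to infinity.

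Suppose that $\alpha_1U$ meets $\alpha_2U$, where $\alpha_1,\alpha_2\in\Sigma$ and $\|\alpha_1\|'\le\|\alpha_2\|'\le T$. Let $\beta=\alpha_1^{-1}\alpha_2$. Lemma \ref{lem:order} gives $\|\beta\|'\le T+C$ and $\mu(\alpha_2U)\ll e^{-\delta\|\alpha_1\|}e^{-\delta\|\beta\|}$. Hence
\[\int N_T^2\,d\mu\ll Z(T)Z(T+C)\ll Z(T)^2 .\]
By the Paley--Zygmund inequality, the set $X$ of points with $\Sigma(x)$ infinite has positive measure.

This holds for every Patterson--Sullivan measure. If $M\setminus\Gamma X$ had positive measure, the normalized restriction of $\mu$ to it would be such a measure vanishing on $X$. So $\mu(\Gamma X)=1$.

Finally let $x=fx'$ with $f\in\Gamma$ and $x'\in X$. For all but finitely many $\alpha\in\Sigma(x')$, the element $\gamma=f\alpha$ satisfies $\gamma^{-1}x\in U_\eps$ and $\gamma^{-1}=\alpha^{-1}f^{-1}\in V_\eps$. Let $\eps\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
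Choose $(a,b,t_0)\in\inte K$ with $a,b$ antipodal. Lemma \ref{lem:barrier} and Proposition \ref{prop:upper} give
\begin{equation}\label{eq:1}
L_{\Gamma_K}(T)\ll T/Z(T).
\end{equation}

Next define $\Phi(\pi u):=\sum_\gamma\int_0^T\mathbf 1_K(\psi^{-t}\gamma u)\,dt$. This function vanishes outside $\pi\psi^{[0,T]}K$, and $\int\Phi\,dm=T\tm(K)>0$. Moreover
\[\int\Phi^2\,dm=\sum_\gamma\int_0^T\!\!\int_0^T\tm(\psi^sK\cap\gamma\psi^tK)\,ds\,dt\le2T\sum_\gamma\int_0^T\tm(K\cap\psi^{-t}\gamma K)\,dt.\]
By \eqref{eq:return} and \eqref{eq:B}, the last integrand is $\ll e^{-\delta\|\gamma\|}$ and vanishes unless $|t-\|\gamma\|'|\le C$. So $\int\Phi^2\,dm\ll TZ(T)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:2}
T/Z(T)\ll W_K(T).
\end{equation}
We always have $W_K(T)\le\tm(\psi^{[0,T]}K)\ll T$. If $\Gamma$ is not divergent then $Z$ is bounded, and the theorem follows.

Assume now that $\Gamma$ is divergent. Let $x\in\Lambda$ and $\gamma_n$ be as in Lemma \ref{lem:rec}, with $\gamma_n\to\xi$, and let $y\in\Lambda$ be transverse to $x$. Applying (C1) to the points $\gamma_n^{-1}x\to a$ gives $x\preceq\xi$. So $y\tr\xi$, and $\gamma_n^{-1}y\to b$. For large $n$ the point $\gamma_n(\gamma_n^{-1}x,\gamma_n^{-1}y,t_0)$ thus lies in $\gamma_nK$, and its $\R$-coordinate is $\|\gamma_n\|'+O(1)$.

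Hence almost every flow line meets $\Gamma K$ at arbitrarily large times. In particular $\tO^\circ$ has full measure. Also the sets $\pi\psi^{[-T,0]}K$, which have measure $W_K(T)$, increase to a set of full measure in $\Omega$.

Let $u\in\psi^{[0,T]}K\setminus\Gamma K$ lie on such a flow line. Consider the last visit of the line to $\Gamma K$ before $u$ and its first visit after $u$. After translation by an element of $\Gamma$, these form a return $(v,t,\gamma)$ with $\gamma\in\Gamma_K$, and $u=\psi^sv$ with $0<s\le\min\{t,T\}$. So, up to a null set,
\[\pi\psi^{[0,T]}K\subset\pi K\cup\bigcup_{\gamma\in\Gamma_K}\pi\Big(B_\gamma\times\big[-C,\ \min\{\|\gamma\|',T\}+C\big]\Big).\]
Since $e\in\Gamma_K$, the estimate \eqref{eq:B} gives $W_K(T)\ll L_{\Gamma_K}(T)$. Together with \eqref{eq:1} and \eqref{eq:2}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
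If $\Gamma$ is not divergent, then (1), (2) and (3) all fail. If it is divergent, their equivalence follows by letting $T\to\infty$ in Theorem \ref{thm:renewal}. Clearly (4) implies (3).

Assume (1). Choose $T_0$ such that $K':=\psi^{[0,T_0]}K$ satisfies $m(\pi K')\ge\frac23m(\Omega)$. For $T\ge T_0$, flow invariance, \eqref{eq:return} and \eqref{eq:B} give
\[\tfrac13m(\Omega)\le m(\pi K'\cap\psi^{-T}\pi K')\le\sum_\gamma\tm(K'\cap\psi^{-T}\gamma K')\ll\sum_{|\|\gamma\|'-T|\le C}e^{-\delta\|\gamma\|}.\]
After enlarging $C$, this is the lower bound in (4). The upper bound is Lemma \ref{lem:order}(3).

When $\sigma'=\sigma$, condition (4) says that $\#\{\gamma:T<\|\gamma\|\le T+C\}\asymp e^{\delta T}$ for some $C$. Since $\delta>0$, this is equivalent to the last assertion.
\end{proof}

The parametrization by $\sigma$ itself is the one for which finiteness is easiest to achieve.

\begin{cor}
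If $m$ is finite for some $\sigma'$ with finite critical exponent, then it is finite for $\sigma'=\sigma$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:crit} and Proposition \ref{prop:upper}, $\Gamma$ is divergent and $\sum_{\gamma\in P_r}\|\gamma\|'e^{-\delta\|\gamma\|}<\infty$ for all $r$. Choose $s$ with $\sum_\gamma e^{-s\|\gamma\|'}<\infty$. Each $\gamma$ satisfies either $\delta\|\gamma\|\le2s\|\gamma\|'$ or
\[\|\gamma\|e^{-\delta\|\gamma\|}\ll e^{-\delta\|\gamma\|/2}\le e^{-s\|\gamma\|'}.\]
So $\sum_{\gamma\in P_r}\|\gamma\|e^{-\delta\|\gamma\|}<\infty$ for all $r$. Apply Lemmas \ref{lem:adm} and \ref{lem:barrier} and Theorem \ref{thm:crit} to the flow defined by $\sigma$.
\end{proof}

\section{Strong Positive Recurrence}\label{sec:spr}

\subsection{Entropy at Infinity}

\begin{defn}
The \emph{entropy at infinity} is $\delta_\infty:=\inf_K\delta(\Gamma_K)$, where $K$ runs over admissible sets with non-empty interior. The group is \emph{strongly positively recurrent} (SPR) if $\delta_\infty<\delta$.
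\end{defn}

\begin{thm}\label{thm:spr}
Assume that $\Gamma$ is SPR.
\begin{enumerate}
\item $\Gamma$ is divergent.
\item $\delta(\Gamma_K)<\delta$ for every admissible $K$ with non-empty interior. This remains true if $\sigma'$ is replaced by any other expanding cocycle.
\item If $\|\gamma\|'\ll e^{\eps\|\gamma\|}$ for some $\eps<\delta-\delta_\infty$, then $m(\Omega)<\infty$.
\end{enumerate}
\end{thm}

For a convergence group, the entropy at infinity of \cite{Wen} is the limit of $\delta(\Gamma_K)$ along an exhaustion \cite[Remark 4.6]{Wen}, so it is at least our $\delta_\infty$. By part (2), the two notions of SPR coincide. In that setting, part (1) is \cite[Theorem 4.9]{Wen}. Part (3) improves \cite[Theorem 4.8]{Wen}, where the bound is required for every $\eps>0$.

\subsection{A Growth Gap}
A \emph{$C$-chain} for $\gamma$ is a sequence $e=\alpha_0,\dots,\alpha_k=\gamma$ such that
\[\Big|\|\alpha_i^{-1}\alpha_l\|-\|\alpha_i^{-1}\alpha_j\|-\|\alpha_j^{-1}\alpha_l\|\Big|\le C\qquad(i\le j\le l).\]
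Its \emph{pieces} are the elements $\alpha_i^{-1}\alpha_j$ with $i\le j$. Its \emph{steps} are the pieces with $j=i+1$. The proof of the next lemma follows the Hammersley--Simon--Lieb argument from percolation; see \cite{DCT}.

\begin{lemma}\label{lem:gap}
Let $A,B,D\subset\Gamma$ and $C>0$. Suppose that every element of $A$ has a $C$-chain whose pieces lie in $B$ and whose steps lie in $D$. If $Q_B(\delta)<\infty$ and $\delta(D)<\delta$, then $\delta(A)<\delta$.
\end{lemma}

\begin{proof}
For $\ell>1$, let $\mathcal B$ be the set of pairs $(\beta,p)\in B\times D$ with $\|\beta\|<\ell$ and $\|\beta\|+\|p\|\ge\ell-C$. Put
\[H(s):=\sum_{(\beta,p)\in\mathcal B}e^{-s(\|\beta\|+\|p\|-2C)}.\]
The number $H(\delta)$ is bounded by a tail of the convergent series $e^{2\delta C}Q_B(\delta)Q_D(\delta)$. Fix $\ell$ with $H(\delta)<1$. Only finitely many $\beta$ occur in $\mathcal B$, and $\delta(D)<\delta$, so $H$ is continuous near $\delta$. Hence $H(s)<1$ for some $0<s<\delta$.

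Take the chain of an element $\gamma\in A$. Starting at $i=0$, move to the first $j>i$ with $\|\alpha_i^{-1}\alpha_j\|\ge\ell$, and repeat for as long as possible. At each move the pair $(\alpha_i^{-1}\alpha_{j-1},\alpha_{j-1}^{-1}\alpha_j)$ lies in $\mathcal B$. We obtain $\gamma=\beta_1p_1\cdots\beta_np_n\beta$ with $(\beta_i,p_i)\in\mathcal B$ and $\|\beta\|<\ell$. The chain condition gives $\|\gamma\|\ge\sum_{i=1}^n(\|\beta_i\|+\|p_i\|-2C)$. Therefore
\[Q_A(s)\le\#\{\beta:\|\beta\|<\ell\}\cdot\sum_{n\ge0}H(s)^n<\infty.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:spr}}
Fix an admissible set $K$ with non-empty interior and $\delta(\Gamma_K)<\delta$. We start with two observations.

First, let $(a,b,t_0)\in\inte K$ with $a,b$ antipodal. If $r$ is small and $\gamma\in S_r$, then $v=(\gamma a,b,t_0)$ and $w=(a,\gamma^{-1}b,t_0)$ lie in $K$ by Lemma \ref{lem:S}(1), and $\gamma w=\psi^tv$ with $t=\sigma'(\gamma,a)>0$. So $S_r\subset R_K$. By Lemma \ref{lem:S}(3), there is a finite set $F$ such that every $\gamma\in\Gamma$ has a modification $\gamma^\sharp\in F\gamma F\cap R_K$. By Lemma \ref{lem:mag}(2), the map $\gamma\mapsto\gamma^\sharp$ preserves critical exponents of subsets.

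Second, let $(v,t,\gamma)$ be a return. The set $J=\{s\in[0,t]:\psi^sv\in\Gamma K\}$ is closed. So we can choose $0=s_0\le\dots\le s_k=t$ in $J$ such that consecutive times either are at most $1$ apart or have no point of $J$ between them. Choose $\alpha_i$ with $\psi^{s_i}v\in\alpha_iK$, $\alpha_0=e$ and $\alpha_k=\gamma$. By \eqref{eq:return} and the cocycle identity, this is a $C$-chain, where $C$ depends only on $K$. Its steps lie in the union $D$ of $\Gamma_K$ and a fixed finite set, and $\delta(D)<\delta$.

\medskip\noindent\emph{Proof of (1).}
If $Q_\Gamma(\delta)<\infty$, then Lemma \ref{lem:gap} with $A=R_K$ and $B=\Gamma$ gives $\delta(R_K)<\delta$. This contradicts the first observation.

\medskip\noindent\emph{Proof of (2).}
Now let $a,b$ be any distinct antipodal points, with no relation to $K$. The sets $P_r$ do not depend on $\sigma'$. So by Lemma \ref{lem:barrier} it suffices to prove that $\delta(P_r)<\delta$ for every $r>0$.

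For each $p\in P_r$, take a chain for $p^\sharp$ as above. We claim that for some $r'>0$ all pieces of all these chains lie in $P_{r'}$. Given the claim, Proposition \ref{prop:upper} and Lemma \ref{lem:gap} finish the proof.

Suppose that the claim fails. Then there are $p_n\in P_r$, elements $f,f'\in F$ and factorizations
\[fp_nf'=\alpha_n\beta_n\alpha_n',\qquad\beta_n=h_n^{-1}k_n,\qquad h_n\to b,\quad k_n\to a,\]
in which $\alpha_n,\beta_n,\alpha_n'$ come from three consecutive returns. That is, there are $v_n,u_n,u_n',w_n\in K$ such that the points
\[v_n,\quad\alpha_nu_n,\quad\alpha_n\beta_nu_n',\quad\alpha_n\beta_n\alpha_n'w_n\]
lie in this order on a flow line. Let $v,u,u',w$ be the limits of $v_n,u_n,u'_n,w_n$. Put $\eta_0=\lim k_n^{-1}$ and $z=\lim\alpha_n'$.

We show that $z\tr\eta_0$. If $z\in\Gamma$, this holds by convention. If $z\in M$, then \eqref{eq:adm} for the third return and (C1), applied to $(u_n')^+=\alpha_n'w_n^+$, give $(u')^+\preceq z$. Lemma \ref{lem:transv}, applied to the middle return, gives $(u')^+\tr\eta_0$. So again $z\tr\eta_0$.

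By \eqref{eq:anti} we obtain $k_n\alpha_n'\to a$. The same argument for the first return, using $u_n^-=\alpha_n^{-1}v_n^-$ and $u^-\tr\lim h_n^{-1}$, gives $h_n\alpha_n^{-1}\to b$. Hence
\[p_n=(h_n\alpha_n^{-1}f)^{-1}(k_n\alpha_n'f'^{-1}),\]
where the two elements in parentheses tend to $b$ and $a$. This contradicts $p_n\in P_r$.

\medskip\noindent\emph{Proof of (3).}
Choose $K$ with $\delta(\Gamma_K)<\delta-\eps$. Then
\[\sum_{\gamma\in\Gamma_K}\|\gamma\|'e^{-\delta\|\gamma\|}\ll Q_{\Gamma_K}(\delta-\eps)<\infty .\]
By (1), $\Gamma$ is positive recurrent with respect to $K$, and Theorem \ref{thm:crit} applies. \qed

\section{Examples}\label{sec:ex}

\subsection{Discrete Subgroups of Lie Groups}
We return to the notation of the introduction, and let $B_\theta$ be the partial Iwasawa cocycle. A non-elementary transverse group is a convergence group on its limit set, and $\phi\circ B_\theta$ is part of a continuous GPS system when $\delta<\infty$ \cite{BCZZ2}. The next proposition covers the other case of $(*)$. With it, the corollaries in the introduction follow from Theorems \ref{thm:renewal}, \ref{thm:crit} and \ref{thm:spr} by taking $\sigma'=\sigma$.

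\begin{prop}\label{prop:lie}
Let $\Gamma<\mathsf G$ be discrete and Zariski dense, with an antipodal point in $\Lambda_\theta(\Gamma)$. Let $\phi\in\mathfrak a_\theta^*$ have finite critical exponent.
\begin{enumerate}
\item $\Gamma$ is a partial convergence group for a compactification $\Gamma\sqcup M$ in which $\Lambda=\Lambda_\theta(\Gamma)$. Transversality on $\Lambda$ is the usual one, and antipodal limit points are antipodal in $M$.
\item $\phi\circ B_\theta$ extends to an expanding cocycle $\sigma$ on $M$ with magnitude $\max\{1,\phi\circ\kappa\}$. It is part of a GPS system, $\delta>0$, and $\sigma$ has a Patterson--Sullivan measure on $M$.
\item If $\Gamma$ is divergent, then $\sigma$ and $\bar\sigma$ have Patterson--Sullivan measures supported on $\Lambda$.
\end{enumerate}
\end{prop}

We use the following standard facts \cite{BQ,GGKW}. The Tits representations of the roots in $\theta$, together with their duals, form a finite family of irreducible representations $\mathsf V_i$. We write $\mathsf V_{i^*}=\mathsf V_i^*$. They carry Euclidean norms with these properties.
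\begin{itemize}
\item The operator norms satisfy $\log|g|_i=\chi_i(\kappa(g))\geq 0$, where the highest weights $\chi_i$ span $\mathfrak a_\theta^*$.
\item There is an equivariant algebraic embedding $x\mapsto(x_i)$ of $\mathcal F_\theta$ in $\prod_i\mathbb P(\mathsf V_i)$. Two flags $x,y$ are transverse if and only if $\langle x_i,y_{i^*}\rangle\ne0$ for all $i$.
\item $\chi_i(B_\theta(g,x))=\log|gv|$ for a unit vector $v\in x_i$.
\end{itemize}
By Benoist \cite{Ben97}, $\Lambda_\theta(\Gamma)$ is the unique minimal subset of $\mathcal F_\theta$. It is Zariski dense, and it contains the attracting flag of an element of $\Gamma$ that is proximal in every $\mathsf V_i$. The compactification below is a linear model of the vector-valued horofunction compactification of Kim--Zimmer \cite{KZ}.

\begin{proof}
(1) Let $\mathcal E_i$ be the compact space of endomorphisms of $\mathsf V_i$ of norm one, modulo right multiplication by orthogonal maps. The group $\mathsf G$ acts on it by left multiplication followed by rescaling. We identify a line with the class of rank one endomorphisms having that image.

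Let $\Gb$ be the closure of $\Gamma$ in $(\Gamma\cup\{\infty\})\times\prod_i\mathcal E_i$, where the first factor is the one-point compactification, and let $M$ be the part over $\infty$. The powers of a proximal element converge to its attracting flag, so $\Lambda_\theta(\Gamma)$ is a minimal subset of $M$. Declare $x\tr y$ if $\langle\im x_i,\im y_{i^*}\rangle\ne0$ for every $i$. This relation is open, symmetric and invariant. If $\im x_i\subset\im\xi_i$ for all $i$, then $x\preceq\xi$.

Let $\gamma_n\to\xi\in M$ and $\gamma_n^{-1}\to\eta$. Let $\tau_i$ be the limit of $\gamma_n/|\gamma_n|_i$ in $\operatorname{End}(\mathsf V_i)$, so that $\tau_i$ represents $\xi_i$. Since $\phi(\kappa(\gamma_n))\to\infty$, we have $|\gamma_n|_j\to\infty$ for some $j$. The pairing is invariant, so $\langle\im\tau_j,\im\tau_{j^*}\rangle=0$. Thus $\xi$ is not transverse to itself, and $\tau_j$ is singular.

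The class $\eta_{i^*}$ is represented by the dual map of $\tau_i$, whose image is the annihilator of $\ker\tau_i$. So for $x\in\Gb$,
\begin{equation}\label{eq:lin}
x\tr\eta\iff\tau_ix_i\ne0\text{ for all }i.
\end{equation}
If this holds and $x_n\to x$, then $\gamma_nx_n$ converges to the point represented by $(\tau_ix_i)_i$. This point lies in $M$ because $\tau_j$ is singular, and its images are contained in those of $\xi$. This proves (C1).

For $x,y\in M$ and each $i$, the condition $\langle g\im x_i,\im y_{i^*}\rangle\ne0$ defines a Zariski open subset of $\mathsf G$, which is non-empty by irreducibility. The intersection of these sets meets $\Gamma$. This proves (C2).

Let $a$ be antipodal in $\Lambda_\theta(\Gamma)$, and suppose that the point $\xi$ above is not transverse to $a$. The flags $z\in\Lambda_\theta(\Gamma)$ with $\tau_iz_i\ne0$ for all $i$ are Zariski dense, so their lines $z_i$ span $\mathsf V_i$. For each such $z$, the flag $z'=\lim\gamma_nz$ lies in $\Lambda_\theta(\Gamma)$ and satisfies $z'\preceq\xi$. So $z'$ is not transverse to $a$, and therefore $z'=a$. It follows that $\im\tau_i=a_i$ for all $i$, that is, $\xi=a$. Hence $a$ is antipodal in $M$. Its orbit is infinite, which gives (C3).

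(2) Write $\phi=\sum_ic_i\chi_i$. Using representatives of norm one, define
\[\sigma(\gamma,x)=\sum_ic_i\log|\gamma x_i|,\qquad\bar\sigma(\gamma,y)=\sum_ic_i\log|\gamma y_{i^*}|,\]
and put $G(x,y)=-\sum_ic_i\log|\langle x_i,y_{i^*}\rangle|$ on $\Lambda^{(2)}$. These form a GPS system. By \eqref{eq:lin} both cocycles are expanding. Up to bounded errors their magnitudes are $\phi(\kappa(\gamma))$ and $\phi(\kappa(\gamma^{-1}))$, so their Poincar\'e series agree. We have $\delta>0$, because $\Gamma$ contains a free group of rank two and $\phi\circ\kappa$ is bounded on it by a multiple of word length.

The formula for $\sigma(f,\cdot)$ is continuous on all of $\Gb$, and its value at $\gamma\in\Gamma$ is $\phi(\kappa(f\gamma))-\phi(\kappa(\gamma))$. So Patterson's construction \cite{Pat} gives a Patterson--Sullivan measure on $M$, as in \cite{KZ}. The same holds for $\bar\sigma$.

(3) Let $x$ and $\gamma_n$ be as in Lemma \ref{lem:rec}. By the discussion after \eqref{eq:lin}, the sequences $\gamma_n(\gamma_n^{-1}x)$ and $\gamma_na$ have the same limit. So $x\in\Lambda$. This applies to both $\sigma$ and $\bar\sigma$.
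\end{proof}

\subsection{Convex Projective Groups}
Let $\mathsf G=\mathrm{SL}(d,\R)$ with $d\ge3$, and let $\theta$ consist of the first and last simple roots. Then $\mathcal F_\theta$ is the space of pairs $(x,H)$ formed by a point and a projective hyperplane containing it. Following Islam \cite{Isl}, an automorphism of a properly convex domain $\mathcal O\subset\mathbb P(\R^d)$ has \emph{rank one} if it is biproximal and its attracting and repelling points are $C^1$ points of $\partial\mathcal O$ lying on no non-trivial segment of $\partial\mathcal O$.

\begin{thm}\label{thm:convex}
Let $\Gamma<\mathrm{SL}(d,\R)$ be a Zariski dense discrete group which preserves $\mathcal O$, acts cocompactly on a non-empty closed convex subset of $\mathcal O$, and contains a rank one automorphism. Then $\Gamma$ satisfies $(*)$ and is SPR for every $\phi\in\mathfrak a_\theta^*$ with finite critical exponent. In particular, a BMS measure for $\phi$ exists and is finite.
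\end{thm}

The hypotheses hold if $\Gamma$ divides an irreducible non-symmetric domain. Zariski density is then due to Benoist \cite{Ben03}, and the existence of a rank one automorphism to Zimmer \cite[Theorem 1.4]{Zim}. In this case the limit set projects onto $\partial\mathcal O$ \cite{Bla2}. So $\Gamma$ is not transverse when $\partial\mathcal O$ contains a segment, as it does in the examples of \cite{Ben06}.

\begin{proof}
The pairs $(x,H)$ in which $H$ supports $\mathcal O$ at $x\in\partial\mathcal O$ form a closed invariant set, and this set contains $\Lambda_\theta(\Gamma)$. Let $(x_0,H_0)$ be the attracting flag of a rank one element. If a limit flag $(x,H)$ is not transverse to it, then $x\in H_0$ or $x_0\in H$. In both cases $[x,x_0]\subset\partial\mathcal O$, so $x=x_0$ and $H=H_0$. This proves $(*)$, and Proposition \ref{prop:lie} applies.

Fix a point $o$ in the convex subset, and let $d_{\mathcal O}$ be the Hilbert metric. By \cite[Proposition 10.1]{DGK},
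\[2d_{\mathcal O}(o,\gamma o)=\log|\gamma|+\log|\gamma^{-1}|+O(1),\]
where $|\cdot|$ is the operator norm on $\R^d$.

Given $\gamma$, subdivide $[o,\gamma o]$ into segments of length at most $1$. Choose $e=\alpha_0,\dots,\alpha_k=\gamma$ so that each $\alpha_jo$ is at bounded distance from the $j$-th subdivision point. The steps lie in a fixed finite set $D$. Along this sequence, $\log|g|+\log|g^{-1}|$ is additive up to a bounded error. Each of the two terms is subadditive, so each is additive up to a bounded error. These two terms are the functions $\log|g|_i$, and $\phi\circ\kappa$ is a linear combination of them. So we have a $C$-chain, with $C$ independent of $\gamma$.

Fix distinct antipodal points $a,b$ and $r>0$. We claim that for some $r'$ the pieces of the chains of all elements of $P_r$ lie in $P_{r'}$. Otherwise there are $p_n=\alpha_n\beta_n\alpha_n'\in P_r$, written as products of consecutive pieces, with $\beta_n=h_n^{-1}k_n$, $h_n\to b$ and $k_n\to a$. Since $a\tr b$, \eqref{eq:lin} gives $|\beta_n|_i\asymp|h_n^{-1}|_i|k_n|_i$. Hence for every $i$,
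\[|k_n\alpha_n'|_i\ge\frac{|\beta_n\alpha_n'|_i}{|h_n^{-1}|_i}\gg|k_n|_i\,|\alpha_n'|_i .\]
By \eqref{eq:lin}, $\lim\alpha_n'\tr\lim k_n^{-1}$, so $k_n\alpha_n'\to a$. The same argument applied to $p_n^{-1}$ gives $h_n\alpha_n^{-1}\to b$. As $p_n=(h_n\alpha_n^{-1})^{-1}(k_n\alpha_n')$, this contradicts $p_n\in P_r$.

Proposition \ref{prop:upper} and Lemma \ref{lem:gap} now give $\delta(P_r)<\delta$. By Lemmas \ref{lem:adm} and \ref{lem:barrier}, $\Gamma$ is SPR. The last assertion follows from Theorem \ref{thm:spr} and Proposition \ref{prop:lie}(3).
\end{proof}

\subsection{Sharpness of the Hypotheses}

\begin{example}[The exponent in Theorem \ref{thm:spr}(3) is sharp]\label{ex:tree}
Let $Y$ be the graph with vertices $y_0,y_1,\dots$, an edge of length $1$ from $y_n$ to $y_{n+1}$, and a loop of length $n+1$ at $y_n$. The group $\Gamma=\pi_1(Y,y_0)$ is a convergence group on the boundary of the universal cover. The Busemann cocycle $\sigma$ is part of a continuous GPS system, and $0<\delta<\infty$. For $\gamma\ne e$, the magnitude $\|\gamma\|$ is the length of the reduced path representing $\gamma$.

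Let $\sigma'$ be the Busemann cocycle obtained by giving the $n$-th loop the length $e^{\delta(3n+1)}$ instead. Then $\tO$ is the space of parametrized geodesics for this second metric. Suppose that $\gamma$ makes $k\geq 1$ passages through loops, the largest index being $n$. Then $\|\gamma\|\ge3n+k$, so
\[\|\gamma\|'\le\|\gamma\|+ke^{\delta(3n+1)}\ll e^{\delta\|\gamma\|}.\]

Let $Y_N$ be the subgraph spanned by $y_0,\dots,y_N$. Choose a finite subtree of the universal cover which contains the base point and projects onto $Y_N$. Let $K_N$ be the set of geodesics that lie in this subtree at time $0$. Apart from bounded portions at both ends, an element of $\Gamma_{K_N}$ follows a reduced path from $y_N$ to $y_N$ outside $Y_N$. Such a path is determined by its list of oriented loops, each of which has length greater than $N$. So
\[Q_{\Gamma_{K_N}}(s)\ll\sum_{k\ge0}\Big(2e^{-sN}\sum_{j\in\mathbb Z}e^{-s|j|}\Big)^k .\]
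For each $s>0$ this is finite when $N$ is large. Thus $\delta_\infty=0$, the group is SPR, and $\|\gamma\|'\ll e^{(\delta-\delta_\infty)\|\gamma\|}$.

For $n\ge1$, let $g_n$ be the path that goes to $y_n$, runs once around the loop there, and comes back. Then $g_n\in\Gamma_{K_0}$ and $\|g_n\|'e^{-\delta\|g_n\|}\ge1$. By Theorem \ref{thm:crit}, $m(\Omega)=\infty$.
\end{example}

\begin{example}[The antipodal point cannot be omitted]\label{ex:product}
Let $\Gamma_1<\mathrm{PSL}(2,\R)$ be a torsion-free cocompact lattice. Let $\Gamma_2$ be a non-trivial normal subgroup of infinite index in a torsion-free non-uniform lattice $\Gamma_0<\mathrm{PSL}(2,\R)$. The group $\Gamma=\Gamma_1\times\Gamma_2$ is discrete and Zariski dense in $\mathrm{PSL}(2,\R)^2$, with limit set $S^1\times S^1$. Write $\ell(g)=d(o,go)$ for the displacement in $\mathbb H^2$, and take $\phi(\kappa(\gamma_1,\gamma_2))=\ell(\gamma_1)+2\ell(\gamma_2)$. Since $\sum_{\gamma_2}e^{-2\ell(\gamma_2)}<\infty$, we have
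\[\#\{\gamma:\|\gamma\|\le T\}\asymp e^T .\]
So $\delta=1$ and $\Gamma$ is divergent.

Identify $\tO$ with $T^1\mathbb H^2\times(S^1)^{(2)}$. Let $K=K_1\times K_2$, where both factors are compact with non-empty interior and $\Gamma_1K_1=T^1\mathbb H^2$. Every flow line through $K$ is contained in $\Gamma K$, so the returns defining $\Gamma_K$ have bounded duration. The duration of a return is $\pm\ell(\gamma_1)\pm2\ell(\gamma_2)+O(1)$. Hence $\ell(\gamma_1)=2\ell(\gamma_2)+O(1)$ on $\Gamma_K$, which gives $\delta(\Gamma_K)\le\frac12+\frac14<\delta$. Thus $\Gamma$ is positive recurrent with respect to $K$, and even has a critical gap at infinity.

Let $\mu_2$ be a conformal measure of dimension $2$ for $\Gamma_0$ carried by the orbit of a cusp. It exists because the Eisenstein series converges at $2$. Take $\mu=\bar\mu=\mathrm{Leb}\otimes\mu_2$. Then $\tm$ is the product of the Liouville measure with a $\Gamma_0$-invariant atomic measure on pairs of distinct cusps, on which $\Gamma_0$ acts freely.

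Up to a null set, a fundamental domain for $\Gamma$ is the product of a fundamental domain for $\Gamma_1$ in $T^1\mathbb H^2$ with a set containing one atom from each $\Gamma_2$-orbit. Each $\Gamma_0$-orbit of atoms splits into infinitely many $\Gamma_2$-orbits, and all its atoms have the same weight. So this fundamental domain has infinite measure.
\end{example}

\end{document}
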